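\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}

\def\F{\mathbb F_2}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\one{\mathbf 1}
\def\sgn{{\rm sgn}}
\def\var{{\rm var}}

\numberwithin{equation}{section}

\title[Triangular Walsh sums]{Almost everywhere divergence of triangular partial sums of double Walsh-Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A multiple Walsh-Fourier series can be summed over the dilates of a convex set. For squares, the partial sums of an $L^2$ function converge almost everywhere. For triangles, Harris proved in 1987 that this fails in $L^p$ when $p<2$. We settle the remaining exponents by showing that the triangular partial sums of a continuous function of two variables can be unbounded almost everywhere. More generally, in every dimension $d\geq 2$, boxes are the only convex sets for which Carleson's theorem holds for the Walsh system.
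\end{abstract}
\maketitle

\section{Introduction}

For $x=\sum_{j\geq 0}x_j2^{-j-1}\in[0,1)$ and an integer $k=\sum_{j\geq 0}k_j2^j$, both written in base two, the Walsh-Paley functions are given by
\begin{equation}
w_k(x)=(-1)^{\sum_j k_jx_j}\, .
\end{equation}
They satisfy $w_kw_l=w_{k\oplus l}$, where $\oplus$ is digitwise addition modulo $2$. For $d\geq 2$ and a vector $\xi$ of $d$ nonnegative integers, put $w_\xi=w_{\xi_1}\otimes\dots\otimes w_{\xi_d}$.

Call $K\subset[0,\infty)^d$ \emph{admissible} if it is compact, convex and contains $[0,\delta]^d$ for some $\delta>0$. The corresponding partial sums of $f\in L^1([0,1)^d)$ and their maximal operator are
\begin{equation}\label{partial sums}
S_n^Kf=\sum_{\xi\in nK}\langle f,w_\xi\rangle w_\xi\, ,\qquad T^Kf=\sup_{n=0,1,2,\dots}|S_n^Kf|\, .
\end{equation}
The basic examples are the \emph{boxes} $[0,c_1]\times\dots\times[0,c_d]$ and the triangle
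$$
\Delta=\{(\xi_1,\xi_2):\ \xi_1,\xi_2\geq 0,\ \xi_1+\xi_2\leq 1\}\, .
$$

For the trigonometric system there is no difference between these examples. Fefferman \cite{FefConv} deduced from the Carleson-Hunt theorem that partial sums over the dilates of a polygon converge almost everywhere for every $f\in L^p(\T^2)$, $p>1$. The one-dimensional Walsh analogue of the Carleson-Hunt theorem is due to Billard \cite{Billard} and Sj\"olin \cite{Sjolin}. Cubical Walsh sums converge almost everywhere in $L^2$ by a theorem of M\'oricz, which Weisz \cite{Weisz} has recently extended to all $p>1$.

Fefferman treats a slanted side by a linear change of variables. This is not available for the Walsh system, because the side is described by ordinary addition of frequencies, while the group law is $\oplus$. The Fej\'er means of the triangular Walsh sums do converge almost everywhere, see \cite{GogWeisz,Gat}. If the shape of the triangle is allowed to vary, then the partial sums can diverge \cite{KarMur}. For dilates of the fixed triangle $\Delta$, the closest result that we know is the following.

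\begin{OldTheorem}[Harris \cite{Harris}]\label{harris}
For every $1\leq p<2$ there is $f\in L^p([0,1)^2)$ such that $S_n^\Delta f$ diverges almost everywhere.
\end{OldTheorem}

This leaves open whether $S_n^\Delta f$ converges almost everywhere for $f\in L^2$, or at least for bounded $f$. Each $S_n^\Delta$ is a contraction on $L^2$, so a counterexample has to combine many different partial sums. Our main theorem provides one.

\begin{theorem}\label{main}
Let $d\geq 2$ and let $K$ be an admissible set which is not a box. For any $R>0$ and $\eta>0$ there is a real Walsh polynomial $g$ with
\begin{equation}\label{main estimate}
\|g\|_\infty\leq 1\qquad\text{and}\qquad |\{T^Kg>R\}|>1-\eta\, .
\end{equation}
\end{theorem}

As a consequence we obtain a complete dichotomy.

\begin{corollary}\label{dichotomy}
Let $d\geq 2$ and let $K$ be admissible. If $K$ is a box, then $S_n^Kf\to f$ almost everywhere for every $f\in L^2([0,1)^d)$. Otherwise
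$$
\limsup_{n\to\infty}|S_n^Kf|=\infty\quad\text{almost everywhere}
$$
for every $f$ in a dense $G_\delta$ subset of $C(\T^d)$. In particular, the triangular partial sums of the double Walsh-Fourier series of a continuous function can diverge almost everywhere.
\end{corollary}

The statement about boxes is classical and is included for completeness. Our construction gives no useful rate of divergence, whereas the Menshov-Rademacher theorem gives $S_n^\Delta f=o(\log n)$ almost everywhere for $f\in L^2$. We leave the following open.

\begin{question}
What is the optimal almost everywhere bound for the growth of $S_n^\Delta f$ when $f\in L^2([0,1)^2)$?
\end{question}

The proof of Theorem \ref{main} rests on the four frequencies $(2,0)$, $(1,1)$, $(0,2)$, $(3,3)$. They form a coset for $\oplus$, and exactly three of them lie on the line $\xi_1+\xi_2=2$. From many copies of this configuration we build a function of constant modulus on its support, in $r$ steps. Each step preserves the large partial sums found so far and creates new ones on a disjoint set.

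Several ingredients come from elsewhere. The accumulation of disjoint tails resembles the failure of the strong $L^2$ bound for the directional operator of Lacey and Li \cite{LaceyLi}. To preserve the earlier partial sums we use the coset coding of Wyner and Ozarow \cite{Wyner,OzWyner}. To bring all partial sums to the same height we use a Besicovitch-type compression, in the spirit of \cite{FefBall} and of Falconer's sets with prescribed projections \cite{Falconer}. The final step is Stein's method of random translates \cite{Stein}.

In section \ref{preliminaries} we transfer the problem to a finite group and prove the compression lemma. Section \ref{model case} explains the inductive step in a simpler situation. Theorem \ref{main} is proved in section \ref{proofofmain}, and Corollary \ref{dichotomy} in section \ref{proofofcor}.

\subsection*{Notation}
The finite groups below carry the uniform probability measure, and functions on them are real. We write $|E|$ for measure, $\#E$ for cardinality and $\|f\|_2$ for the $L^2$ norm. We put $[m]=\{1,\dots,m\}$. The field with two elements is $\F$.

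\section{Preliminaries}\label{preliminaries}

For a finite set $I$, let $X_I=\{\pm1\}^I\times\{\pm1\}^I$, a group under coordinatewise multiplication. We write its points as $(\omega,z)$ and identify $X_I\times X_{I'}$ with $X_{I\sqcup I'}$. Its characters are
$$
\omega^Sz^T=\prod_{i\in S}\omega_i\prod_{i\in T}z_i\, ,\qquad S,T\subset I\, .
$$
We call $S\cap T$ the \emph{label} of this character. Let $Q$ be the orthogonal projection onto the span of the characters with empty label. If $\E_S$ denotes averaging in the variables $z_i$, $i\in S$, then
\begin{equation}\label{Q formula}
Q\big(\omega^SF(z)\big)=\omega^S\,\E_SF(z)\, .
\end{equation}
Moreover, $Q(f\otimes g)=Qf\otimes Qg$, and $Q$ fixes every function of $\omega$ alone and every function of $z$ alone.

Write $X_m=X_{[m]}$. For $0\leq j\leq m$ and $C\subset[j]$, let $P_{j,C}$ be the orthogonal projection onto the span of the characters with $S\cap T\cap[j]=C$. These projections commute with translations. For $J\subset[m]$ put
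$$
M_Jf=\max_{j\in J}\ \max_{C\subset[j]}|P_{j,C}f|\, ,\qquad M_\emptyset f=0\, .
$$
For fixed $j$ the projections are mutually orthogonal, so
\begin{equation}\label{trivial bound}
\|M_Jf\|_2^2\leq \#J\,\|f\|_2^2\, .
\end{equation}

The set $K$ enters the proof only through the next lemma.

\begin{lemma}\label{transfer}
Let $K$ be admissible and not a box. For every $m$ there are a measure preserving map $\pi:[0,1)^d\to X_m$ and a Walsh function $\gamma$ with the following property. For every $f$ on $X_m$, the function $g=\gamma\cdot(f\circ\pi)$ is a Walsh polynomial and
\begin{equation}\label{transfer estimate}
(M_{[m]}f)\circ\pi\leq 2\,T^Kg\, .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(\xi)=\inf\{t>0:\xi\in tK\}$. This function is convex and homogeneous of degree one. On the open orthant it is differentiable on a dense set, and it is the supremum of the linear forms given by its gradients. If each of these gradients had at most one nonzero coordinate, then $\rho(\xi)$ would have the form $\max_i c_i\xi_i$ there, and $K$ would be a box. So we may assume that $\rho$ is differentiable at a point $\xi^0$ of the open orthant with
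$$
\alpha:=|\partial_1\rho(\xi^0)|>0\, ,\qquad \beta:=|\partial_2\rho(\xi^0)|>0\, .
$$

For $i=m,m-1,\dots,1$, in this order, choose a positive integer $N_i$ such that $2^{N_i}$ exceeds $4p_{i'}$ and $4q_{i'}$ for all $i'>i$, and
\begin{equation}\label{spacing}
\alpha2^{N_i}\geq 10+4\sum_{i'>i}(\alpha p_{i'}+\beta q_{i'})\, .
\end{equation}
Then use Dirichlet's approximation theorem to choose positive multiples $p_i,q_i$ of $2^{N_i}$ with $|\alpha p_i-\beta q_i|\leq 1/m$. For $p\geq 1$ write $p^*=p\oplus 2p$, so that $p<p^*\leq 3p$. Denote the first two variables by $x,y$ and define $\pi=(\omega,z)$ by
$$
\omega_i=w_{p_i^*}(x)w_{q_i}(y)\, ,\qquad z_i=w_{2p_i}(x)w_{2q_i}(y)\, .
$$
Different values of $i$ involve disjoint sets of binary digits, and none of $\omega_i$, $z_i$, $\omega_iz_i$ is constant. Hence these $2m$ signs are independent and $\pi$ preserves measure.

Let $\gamma_0=\prod_iw_{2p_i}(x)$. Then $\gamma_0\,\omega^Sz^T=w_k(x)w_l(y)$, where $k=\sum_ik_i$, $l=\sum_il_i$ and
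$$
(k_i,l_i)=
\begin{cases}
(2p_i,0), & i\notin S\cup T,\\
(p_i,q_i), & i\in S\setminus T,\\
(0,2q_i), & i\in T\setminus S,\\
(p_i^*,q_i^*), & i\in S\cap T.
\end{cases}
$$
The number $\alpha k_i+\beta l_i-2\alpha p_i$ has modulus at most $2/m$ in the first three cases. In the last case it is at least $\alpha 2^{N_i}-1$. Order the labels lexicographically, so that $C\prec C'$ if the least element of their symmetric difference lies in $C'$. By \eqref{spacing}, passing from one character to another with a larger label increases $\alpha k+\beta l$ by at least $5$.

Fix $N$ such that all the indices $k,l$ are less than $2^N$. If $\partial_1\rho(\xi^0)<0$, replace every $k$ by $2^N-1-k=(2^N-1)\oplus k$, and do the same with $l$ if $\partial_2\rho(\xi^0)<0$. This only changes $\gamma_0$ by a fixed Walsh factor. Put $\zeta=(k,l,0,\dots,0)$. Now $\nabla\rho(\xi^0)\cdot\zeta$ increases by at least $5$ when the label increases.

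Let $\xi^t$ be obtained from $t\xi^0$ by rounding each coordinate down to a multiple of $2^N$. Then $w_{\xi^t+\zeta}=w_{\xi^t}w_\zeta$. Homogeneity and differentiability give
$$
\rho(\xi^t+\zeta)=\rho(\xi^t)+\nabla\rho(\xi^0)\cdot\zeta+o(1)\, ,\qquad t\to\infty\, .
$$
Fix a large $t$ and put $\gamma=w_{\xi^t}\gamma_0$. The value of $\rho$ at the frequency of $\gamma\,\omega^Sz^T$ is positive and increases by more than $1$ when the label increases. The labels whose intersection with $[j]$ is $C$ form an interval for $\prec$. Therefore there are integers $0\leq n<n'$ with
$$
\gamma\cdot\big((P_{j,C}f)\circ\pi\big)=S_{n'}^Kg-S_n^Kg\, ,
$$
and \eqref{transfer estimate} follows.
\end{proof}

The compression lemma superimposes independent copies of a function. The number of copies may be any prescribed function of $z$, and the operation commutes with $Q$.

\begin{lemma}\label{compression}
Let $Z=\{\pm1\}^I$ and $\mu:Z\to\{1,2,\dots\}$. There are a finite set $I'$, a number $\kappa>0$, a linear isometry $W:L^2(X_I)\to L^2(X_{I'})$ and pairwise disjoint sets $Y_z\subset X_{I'}$, $z\in Z$, such that the following hold.
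\begin{itemize}
\item[a.] $QW=WQ$.
\item[b.] Each $Y_z$ depends only on the $z$-coordinates of $X_{I'}$, and
$$
|Y_z|=\frac{1}{\kappa^2\mu(z)\,\#Z}\, .
$$
\item[c.] For every $A$, the function $WA$ vanishes outside $\bigcup_zY_z$, and on $Y_z$
\begin{equation}\label{W formula}
WA=\kappa\sum_{i=1}^{\mu(z)}\sigma^{(i)}A(\omega^{(i)},z)\, .
\end{equation}
Here $\sigma^{(i)}\in\{\pm1\}$ and $\omega^{(i)}\in\{\pm1\}^I$ are functions on $Y_z$ which do not depend on $A$. They are independent and uniformly distributed for the normalized measure on $Y_z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U=1+\sum_z(\mu(z)-1)$. Let $X_{I'}$ be the product of $U$ copies of $X_I$, with coordinates $(\omega^v,z^v)$, $v\in[U]$, and of one copy of $X_U$, whose $\omega$-coordinates we call $\sigma_1,\dots,\sigma_U$. Let $G_v$ be the set where the list $(z^{v'})_{v'\neq v}$ contains each $z\in Z$ exactly $\mu(z)-1$ times. These sets have the same positive measure. Define
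$$
WA=\kappa\sum_{v=1}^U\sigma_v\one_{G_v}A(\omega^v,z^v)\, ,\qquad \kappa=(U|G_1|)^{-1/2}\, .
$$
The summands are orthogonal because of the signs $\sigma_v$. In each summand, the three factors depend on different factors of the product $X_{I'}$. Thus $W$ is an isometry. Since $Q$ fixes $\sigma_v$ and $\one_{G_v}$, we also get part a.

Let $Y_z$ be the set where the full list $(z^v)_{v\in[U]}$ contains $z$ exactly $\mu(z)$ times and each $z'\neq z$ exactly $\mu(z')-1$ times. These sets are disjoint, and
$$
G_v\cap\{z^v=z\}=Y_z\cap\{z^v=z\}\, .
$$
Summing the measures over $v$ gives $U|G_1|/\#Z=\mu(z)|Y_z|$, which is part b. The same identity shows that $G_v\subset\bigcup_zY_z$, and that a point of $Y_z$ lies in $G_v$ precisely for the $\mu(z)$ indices with $z^v=z$. These indices are determined by the $z$-coordinates, so part c follows.
\end{proof}

Let $V$ be a finite vector space over $\F$. We call a family $(A_k)_{k\in V}$ of functions on $X_I$ \emph{flat of height $a>0$} if $\|A_k\|_2=1$ for all $k$ and, for every point $p'\in X_I$, the function $k\mapsto A_k(p')$ is either zero or $\pm a$ times a character of $V$. The members of such a family have a common support, of measure $a^{-2}$.

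\begin{lemma}\label{translation}
Let $V$ be the character group of $X_m$ and let $(A_k)_{k\in V}$ be flat of height $a$ on $X_I$. For $f=\sum_{k\in V}\hat f(k)k$ put
$$
f^A=\sum_{k\in V}\hat f(k)\,k\otimes A_k\, ,
$$
and identify $X_m\times X_I$ with $X_{m'}$ by placing the indices of $I$ last. For each $p'$ in the support of the family there is $q\in X_m$ such that
\begin{equation}\label{translation formula}
|P_{j,C}f^A(p,p')|=a\,|P_{j,C}f(pq)|
\end{equation}
for all $p\in X_m$, $0\leq j\leq m$ and $C\subset[j]$. For all other $p'$ the left side is zero.
\end{lemma}

\begin{proof}
For $j\leq m$ the projection acts on the first factor only. Every character of $V$ is the evaluation at some $q\in X_m$, and $k(p)k(q)=k(pq)$.
\end{proof}

\section{A model case: the strong $L^2$ bound}\label{model case}

This section is motivation and is not used later. Suppose that we only want to disprove the $L^2$ boundedness of $T^K$. Start with $f$ on $X_m$, $\|f\|_2=1$, and a set $J\subset[m]$. By Lemma \ref{translation}, any flat family gives $\|f^A\|_2=1$ and $\|M_Jf^A\|_2=\|M_Jf\|_2$.

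Suppose in addition that there are disjoint sets $D_k$, outside the support of the family, such that $QA_l=0$ on $D_k$ for $l\neq k$ and $\|\one_{D_k}QA_k\|_2^2\geq c$. If $C$ is the label of $k$, then on $X_m\times D_k$ we have
$$
|P_{m',C}f^A|=|\hat f(k)|\,|QA_k|\, .
$$
Summing over $k$,
$$
\|M_{J\cup\{m'\}}f^A\|_2^2\geq\|M_Jf\|_2^2+c\, .
$$
If $c$ does not depend on $m$, this can be repeated indefinitely.

So we need functions $A_k$ which agree up to a character, while their projections $QA_k$ have substantial disjoint tails. A linear code provides them. A point of $X_I$ reveals some coordinates of a codeword that represents $k$. When few coordinates are revealed, every $k$ remains possible. When many are revealed, $k$ is determined.

For almost everywhere divergence we have to defeat the weak type bound, so the gains of all steps must occur at one height. Lemma \ref{compression} makes the height of the new tails uniform, and Lemma \ref{majority} below lowers it to the height of the old ones.

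\section{Proof of Theorem \ref{main}}\label{proofofmain}

We reduce the theorem to two claims. The first supplies the family described above.

\begin{claim}\label{claim1}
For every finite vector space $V\neq\{0\}$ over $\F$ there are a flat family $(A_k)_{k\in V}$ on some $X_I$ and pairwise disjoint sets $Z_k\subset\{\pm1\}^I$, $k\in V$, with the following properties.
\begin{itemize}
\item[a.] If $z\in Z_k$, then $A_l(\cdot,z)=0$ for all $l$, and $QA_l(\cdot,z)=0$ for all $l\neq k$.
\item[b.] $\|\one_{\{z\in Z_k\}}QA_k\|_2^2\geq 1/16$ for all $k$.
\end{itemize}
\end{claim}

The second says that \eqref{trivial bound} is sharp even in the weak sense, at any prescribed height.

\begin{claim}\label{claim2}
For every $\lambda>0$ and every integer $r\geq 0$ there are $m\geq 1$, a set $J\subset[m]$ with $\#J=r$ and a nonzero function $f:X_m\to\{0,\pm1\}$ such that
\begin{equation}\label{claim2 estimate}
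\lambda^2\,|\{M_Jf\geq\lambda\}|\geq 10^{-5}\,r\,\|f\|_2^2\, .
\end{equation}
\end{claim}

Let us deduce Theorem \ref{main}. Put $\lambda=2R+3$ and fix $\tau\geq 1$ with $e^{-\tau}<\eta/2$. Apply Claim \ref{claim2} with a large $r$, and let
$$
E=\{M_Jf\geq\lambda\}\, ,\qquad N=\lceil\tau/|E|\rceil\, ,\qquad \varepsilon=N\|f\|_2^2\leq\frac{2\cdot10^5\,\tau\lambda^2}{r}\, .
$$
Take independent uniform points $q_i\in X_m$ and signs $\sigma_i$, $i\in[N]$, and put
$$
G(p)=\sum_{i=1}^N\sigma_if(pq_i)\, .
$$

Fix $p$. The probability that no $pq_i$ lies in $E$ is at most $e^{-\tau}$. Condition on a value of $q_i$ with $pq_i\in E$, and choose $P=P_{j,C}$ with $j\in J$ and $|Pf(pq_i)|\geq\lambda$. Then
$$
PG(p)-\sigma_iPf(pq_i)=\sum_{i'\neq i}\sigma_{i'}Pf(pq_{i'})
$$
has conditional second moment at most $\varepsilon$, so its modulus exceeds $1$ with conditional probability at most $\varepsilon$. Summing over $i$ and using $N|E|\leq2\tau$, we get
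\begin{equation}\label{random sum}
\E\,|\{M_JG<\lambda-1\}|\leq e^{-\tau}+2\tau\varepsilon\, .
\end{equation}

Let $\tilde G=\max(-1,\min(G,1))$, and let $\nu(p)$ be the number of $i$ with $f(pq_i)\neq0$. Then $|G-\tilde G|^2\leq\nu(\nu-1)$. The support of $f$ has measure $\|f\|_2^2$, so $\E\,\nu(\nu-1)\leq\varepsilon^2$. By \eqref{trivial bound},
$$
\E\,|\{M_J(G-\tilde G)>1\}|\leq r\varepsilon^2\, .
$$
Both $\varepsilon$ and $r\varepsilon^2$ tend to zero as $r\to\infty$. Together with \eqref{random sum}, this shows that for large $r$ some realization satisfies $M_J\tilde G\geq\lambda-2=2R+1$ on a set of measure greater than $1-\eta$. By Lemma \ref{transfer}, the polynomial $g=\gamma\cdot(\tilde G\circ\pi)$ satisfies \eqref{main estimate}.

It remains to prove the two claims.

\subsection{Two auxiliary constructions}\label{aux}

The first construction stores one bit $u$. The bit is hidden on a set $R_*$ and can be read off elsewhere. The factor $2$ in part a is what will make the family in Claim \ref{claim1} exactly flat.

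\begin{lemma}\label{bit}
On some $X_{I_0}$ there are functions $\varphi_0,\varphi_1$ and disjoint sets $R_*,R_0,R_1$, the sets depending only on the $z$-coordinates, such that the following hold with some $h>0$ for $u=0,1$.
\begin{itemize}
\item[a.] $|\varphi_u|=h$ on $R_*$, $|\varphi_u|\in\{0,2h\}$ on $R_u$, and $\varphi_u=0$ elsewhere.
\item[b.] The four functions $\one_{R_*}\varphi_u$, $\one_{R_u}\varphi_u$ are orthogonal, and each has squared norm $1/2$.
\item[c.] $Q(\one_{R_*}\varphi_u)=Q(\one_{R_u}\varphi_u)=\varphi_u/2$.
\end{itemize}
\end{lemma}

\begin{proof}
On $X_2$ consider
$$
\psi_0=\sqrt2\,\omega_1\one_{\{z_2=1\}}\, ,\qquad \psi_1=\sqrt2\,\omega_2\one_{\{z_1=1\}}\, .
$$
Each of them is supported on two values of $z$, and splits accordingly into two pieces. The four pieces are orthogonal and have squared norm $1/2$. By \eqref{Q formula}, $Q$ maps either piece of $\psi_u$ to $\psi_u/2$.

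Apply Lemma \ref{compression} with $\mu(-1,1)=\mu(1,-1)=2$ and $\mu=1$ at the other two points. Put
$$
\varphi_u=W\psi_u\, ,\quad R_*=Y_{(1,1)}\, ,\quad R_0=Y_{(-1,1)}\, ,\quad R_1=Y_{(1,-1)}\, ,\quad h=\sqrt2\,\kappa\, .
$$
Formula \eqref{W formula} gives part a. It also shows that $W$ maps the two pieces of $\psi_u$ to $\one_{R_*}\varphi_u$ and $\one_{R_u}\varphi_u$. Parts b and c follow because $W$ is an isometry commuting with $Q$.
\end{proof}

The second construction is a function whose projection has a fixed share of its mass at a much smaller height.

\begin{lemma}\label{majority}
Let $N$ be odd and $b=2^{N/2}$. There are a function $v$ on $X_N$ with $\|v\|_2=1$ and $|v|\in\{0,b\}$, and a set $D$ disjoint from the support of $v$, such that
\begin{equation}\label{majority estimate}
|D|\geq\frac{N}{4b^2}\qquad\text{and}\qquad |Qv|\geq\frac{b}{6\sqrt N}\ \text{ on }D\, .
\end{equation}
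\end{lemma}

\begin{proof}
Write $\sgn(\omega_1+\dots+\omega_N)=\sum_Sc_S\omega^S$ and put
$$
v=b\,\one_{\{z=(1,\dots,1)\}}\,\sgn(\omega_1+\dots+\omega_N)\, .
$$
Let $z^{[i]}$ have $i$th coordinate $-1$ and all other coordinates $1$. By \eqref{Q formula},
$$
Qv(\omega,z^{[i]})=b\sum_{S\ni i}2^{-\#S}c_S\omega^S=\frac b2\,\omega_i\,t_i(\omega)\, ,\qquad t_i(\omega):=\sum_{S\not\ni i}2^{-\#S}c_{S\cup\{i\}}\omega^S\, .
$$
The function $\sum_{S\not\ni i}c_{S\cup\{i\}}\omega^S$ is the indicator of $\{\sum_{j\neq i}\omega_j=0\}$. Hence $t_i(\omega)$ is the probability that $\sum_{j\neq i}\omega_j$ vanishes after each coordinate is, independently with probability $1/2$, replaced by a fresh random sign.

Let $\nu$ be the number of replaced coordinates other than the $i$th. A sum of $\nu$ random signs takes any given value with probability at most $(1+\nu)^{-1/2}$, and $\E(1+\nu)^{-1}\leq2/N$. Thus $0\leq t_i\leq2/\sqrt{2N}$. On the other hand, the mean of $t_i$ is
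$$
2^{1-N}\binom{N-1}{(N-1)/2}\geq\frac1{\sqrt{2N}}\, .
$$
It follows that $t_i(\omega)\geq1/(2\sqrt{2N})$ for at least a quarter of all $\omega$. Let $D$ consist of the corresponding points $(\omega,z^{[i]})$, $i\in[N]$.
\end{proof}

\subsection{Proof of Claim \ref{claim1}}\label{proof of claim1}

Let $B=\dim V\geq1$ and $n=2s$, with $s$ large. For $e\subset[n]$, let $\F^e$ be the space of vectors in $\F^n$ supported in $e$. Given linear maps
$$
H:\F^n\to\F^s\, ,\qquad L:\F^n\to V\, ,
$$
call $e$ \emph{large} if $(H,L)$ maps $\F^e$ onto $\F^s\times V$, and \emph{small} if $H$ is injective on $\F^e$. Large sets have more than $s$ elements and small sets have at most $s$. Let $\theta$ and $\theta'$ be the proportions of large and of small sets among all subsets of $[n]$.

\subsubsection{Choice of the code}
Take $H$ and $L$ uniformly at random. If $\#e\geq s+B+4$, a union bound over the nonzero linear functionals on $\F^s\times V$ shows that $e$ fails to be large with probability at most $2^{s+B-\#e}\leq1/16$. If $\#e\leq s-4$, a union bound over the nonzero vectors of $\F^e$ shows that $e$ fails to be small with probability at most $1/16$. Choose $s$ so that the sets with $s-4<\#e<s+B+4$ have proportion at most $1/16$. Then some $H,L$ satisfy $\theta+\theta'\geq7/8$. Since $\theta,\theta'\leq9/16$, we have
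\begin{equation}\label{proportions}
\theta\geq1/4\qquad\text{and}\qquad\theta'\geq1/4\, .
\end{equation}
Fix these maps. In particular $(H,L)$ is onto, so each set
$$
\mathcal C_k=\{u\in\F^n:\ Hu=0,\ Lu=k\}\, ,\qquad k\in V\, ,
$$
has $\Gamma:=2^{s-B}$ elements.

\subsubsection{Definition of the family}
We work on $X_I=(X_{I_0})^n$, with points $p=(p_1,\dots,p_n)$. In the notation of Lemma \ref{bit}, put
$$
\varphi_u=\varphi_{u_1}\otimes\dots\otimes\varphi_{u_n}\, ,\qquad \Phi_k=\sum_{u\in\mathcal C_k}\varphi_u\, .
$$
For $e\subset[n]$, let $\Omega_e$ be the set of $p$ with $\{i:p_i\in R_*\}=e$. These sets partition $X_I$. By Lemma \ref{bit}, the functions $\one_{\Omega_e}\varphi_u$ are pairwise orthogonal, and
\begin{equation}\label{pieces}
\|\one_{\Omega_e}\varphi_u\|_2^2=2^{-n}\, ,\qquad Q(\one_{\Omega_e}\varphi_u)=2^{-n}\varphi_u\, .
\end{equation}
Define
$$
A_k=(\theta\Gamma)^{-1/2}\sum_{e\text{ large}}\one_{\Omega_e}\Phi_k\, .
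$$
Then \eqref{pieces} gives
\begin{equation}\label{QA}
\|A_k\|_2=1\qquad\text{and}\qquad QA_k=(\theta/\Gamma)^{1/2}\,\Phi_k\, .
\end{equation}

\subsubsection{Flatness}
Let $e$ be large and $p\in\Omega_e$. If $\varphi_u(p)=0$ for all $u$, then all $A_k(p)$ vanish. Otherwise, by part a of Lemma \ref{bit}, the vectors $u$ with $\varphi_u(p)\neq0$ form a coset of $\F^e$. As $e$ is large, this coset contains some $u^0\in\mathcal C_0$. For $u\in\F^e$ we have
$$
\varphi_{u^0+u}(p)=\varphi_{u^0}(p)\,\chi(u)\, ,\qquad \chi(u):=\prod_{i\in e}\Big(\frac{\varphi_1(p_i)}{\varphi_0(p_i)}\Big)^{u_i}\, .
$$
The ratios are $\pm1$, so $\chi$ is a character of $\F^e$, and
$$
\Phi_k(p)=\varphi_{u^0}(p)\sum_{u\in\F^e\cap\mathcal C_k}\chi(u)\, .
$$
The sets $\F^e\cap\mathcal C_k$ are the cosets of $\F^e\cap\mathcal C_0$ in $\F^e\cap\ker H$. Each has $2^{\#e-s-B}$ elements, and $L$ identifies the quotient with $V$. If $\chi$ is nontrivial on $\F^e\cap\mathcal C_0$, then all the sums vanish. Otherwise $k\mapsto\Phi_k(p)$ is a multiple of a character of $V$, of modulus
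$$
h^{\#e}\,(2h)^{n-\#e}\,2^{\#e-s-B}=(2h)^n\,2^{-s-B}\, .
$$
This number depends neither on $e$ nor on $p$. Hence the family is flat.

\subsubsection{The sets $Z_k$}
Let $Z_k$ be defined by the following condition: $p\in\Omega_e$ for a small $e$, and there is $u\in\mathcal C_k$ with $p_i\in R_{u_i}$ for all $i\notin e$. The condition involves only the $z$-coordinates of $p$. Two vectors of $\ker H$ that satisfy it at the same point differ by an element of $\F^e\cap\ker H=\{0\}$. So the sets $Z_k$ are disjoint.

On $\Omega_e$ with $e$ small, every $A_l$ vanishes, and $\Phi_l$ vanishes unless $z\in Z_l$. With \eqref{QA} this proves part a. By \eqref{pieces}, \eqref{QA} and \eqref{proportions},
$$
\|\one_{\{z\in Z_k\}}QA_k\|_2^2=\frac\theta\Gamma\sum_{e\text{ small}}\|\one_{\Omega_e}\Phi_k\|_2^2=\theta\theta'\geq\frac1{16}\, ,
$$
which is part b.

\subsection{Proof of Claim \ref{claim2}}\label{proof of claim2}

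Fix $\lambda$ and argue by induction on $r$. For $r=0$ take $m=1$, $J=\emptyset$ and $f=1$. Suppose that $m,J,f$ satisfy the claim for $r$. Apply Claim \ref{claim1} to the character group $V$ of $X_m$. Let $a$ be the height of the resulting family and let $Z=\{\pm1\}^I$.

\subsubsection{Choice of the parameters}
For $z\in Z_k$ let $\var(z)$ be the average of $|\hat f(k)\,QA_k(\omega,z)|^2$ over $\omega$. Put $\var(z)=0$ if $z$ lies in no $Z_k$, and let $Z^+=\{z:\var(z)>0\}$. Part b of Claim \ref{claim1} gives
\begin{equation}\label{total variance}
\frac1{\#Z}\sum_{z\in Z^+}\var(z)\geq\frac1{16}\|f\|_2^2\, .
\end{equation}
For a large number $\Lambda$, apply Lemma \ref{compression} with
$$
\mu(z)=\big\lceil\Lambda^2/\var(z)\big\rceil\ \text{ for }z\in Z^+,\qquad \mu(z)=1\ \text{ otherwise}\, .
$$

Let $z\in Z^+\cap Z_k$. By \eqref{W formula}, on $Y_z$ the function $\kappa^{-1}\hat f(k)\,WQA_k$ is a sum of $\mu(z)$ independent copies of a bounded symmetric random variable of variance $\var(z)$. The law of this variable does not depend on $\Lambda$, and there are finitely many $z$. By the central limit theorem, for all large $\Lambda$ each $Y_z$, $z\in Z^+\cap Z_k$, has a subset $Y_z'$ of at least half its measure on which
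\begin{equation}\label{uniform height}
|\hat f(k)\,WQA_k|\geq\kappa\Lambda/2\, .
\end{equation}
For large $\Lambda$ we also have $\mu(z)\leq2\Lambda^2/\var(z)$, so that
\begin{equation}\label{measure of Y}
|Y_z'|\geq\frac{\var(z)}{4\kappa^2\Lambda^2\,\#Z}\, .
\end{equation}
Fix such a $\Lambda$, large enough that there is an odd integer $N$ with
\begin{equation}\label{choice of N}
\frac12\Big(\frac{\Lambda}{12a\lambda}\Big)^2\leq N\leq\Big(\frac{\Lambda}{12a\lambda}\Big)^2\, .
\end{equation}
Take $v$, $b$ and $D$ from Lemma \ref{majority} for this $N$.

\subsubsection{The new function}
Every $A_l(\cdot,z)$ vanishes when $\mu(z)>1$, by part a of Claim \ref{claim1}. So \eqref{W formula} shows that $(WA_k)_{k\in V}$ is flat of height $\kappa a$. Consequently $(WA_k\otimes v)_{k\in V}$ is flat of height $a':=\kappa ab$. On $X_{m'}=X_m\times X_{I'}\times X_N$ define
$$
f'=\frac1{a'}\sum_{k\in V}\hat f(k)\,k\otimes WA_k\otimes v\, ,\qquad J'=J\cup\{m'\}\, .
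$$
Lemma \ref{translation} with $j=0$ shows that $f'$ takes values in $\{0,\pm1\}$ and that $\|f'\|_2=\|f\|_2/a'$. The same lemma with $j\in J$, and the induction hypothesis, give
\begin{equation}\label{old gain}
\lambda^2|\{M_Jf'\geq\lambda\}|=\frac{\lambda^2}{a'^2}|\{M_Jf\geq\lambda\}|\geq10^{-5}\,r\,\|f'\|_2^2\, .
\end{equation}
On the set $\{M_Jf'\geq\lambda\}$ we have $v\neq0$.

\subsubsection{The new level}
Consider
$$
E'=X_m\times\Big(\bigcup_{z\in Z^+}Y_z'\Big)\times D\, .
$$
Here $v=0$, so $E'$ is disjoint from the set in \eqref{old gain}. Let $z\in Z^+\cap Z_k$ and let $C\subset[m]$ be the label of $k$. Since $P_{m',C}=P_{m,C}\otimes Q\otimes Q$ and $QW=WQ$,
$$
P_{m',C}f'=\frac1{a'}\sum_{l\text{ has label }C}\hat f(l)\,l\otimes WQA_l\otimes Qv\, .
$$
On $X_m\times Y_z'\times D$ only the term $l=k$ survives, by part a of Claim \ref{claim1} and \eqref{W formula}. There \eqref{uniform height}, \eqref{majority estimate} and \eqref{choice of N} yield
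$$
|P_{m',C}f'|\geq\frac1{\kappa ab}\cdot\frac{\kappa\Lambda}2\cdot\frac b{6\sqrt N}=\frac{\Lambda}{12a\sqrt N}\geq\lambda\, .
$$
Thus $M_{J'}f'\geq\lambda$ on $E'$. Finally, by \eqref{total variance}, \eqref{measure of Y}, \eqref{majority estimate} and \eqref{choice of N},
$$
\lambda^2|E'|\geq\lambda^2\cdot\frac{\|f\|_2^2}{64\kappa^2\Lambda^2}\cdot\frac1{4b^2}\cdot\frac{\Lambda^2}{288a^2\lambda^2}=\frac{\|f'\|_2^2}{73728}\geq10^{-5}\|f'\|_2^2\, .
$$
Adding this to \eqref{old gain} proves \eqref{claim2 estimate} for $r+1$. This completes the proof of Claim \ref{claim2} and of Theorem \ref{main}.

\section{Proof of Corollary \ref{dichotomy}}\label{proofofcor}

Let first $K=\prod_i[0,c_i]$. We use the splitting from \cite{FefConv}. Assign each frequency $\xi$ to the first index $i$ at which $\xi_i/c_i$ is maximal, and split $f\in L^2$ accordingly as $f_1+\dots+f_d$. A frequency assigned to $i$ lies in $nK$ exactly when $\xi_i\leq nc_i$. So $S_n^Kf_i$ is a one-dimensional Walsh partial sum of $f_i$ in the $i$th variable. Billard's theorem \cite{Billard} states that the Walsh-Fourier series of every function in $L^2([0,1))$ converges to it almost everywhere. With Fubini's theorem this gives $S_n^Kf\to f$ almost everywhere.

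Now suppose that $K$ is not a box. For an integer $r\geq1$ let
$$
\mathcal U_r=\big\{f\in C(\T^d):\ |\{T^Kf>r\}|>1-1/r\big\}\, .
$$
Each $S_n^K$ is bounded from $L^1$ to $L^\infty$. If $f\in\mathcal U_r$, then finitely many partial sums already witness this, with $r$ replaced by a slightly larger level. Hence $\mathcal U_r$ is open.

To see that it is dense, let $f\in C(\T^d)$ and $\delta>0$. Apply Theorem \ref{main} with $R=4r^2/\delta$ and $\eta=1/(2r)$. By the same finiteness argument, \eqref{main estimate} remains true if $g$ is replaced by a function in $C(\T^d)$ which is bounded by $1$ and close enough to $g$ in $L^1$. With this continuous $g$, put
$$
f_j=f+\frac{j\delta}{2r}\,g\, ,\qquad j=1,\dots,2r\, .
$$
At a point where $T^Kg>R$ we have $T^K(f_j-f_{j'})>2r$ whenever $j\neq j'$, so at most one $j$ satisfies $T^Kf_j\leq r$ there. Therefore, for some $j$,
$$
|\{T^Kf_j\leq r\}|<\frac1{2r}+\frac1{2r}\, .
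$$
This $f_j$ belongs to $\mathcal U_r$, and $\|f_j-f\|_\infty\leq\delta$.

By Baire's theorem $\bigcap_r\mathcal U_r$ is a dense $G_\delta$ set. Each of its elements satisfies $T^Kf=\infty$ almost everywhere. Every single partial sum is bounded, so $\limsup_n|S_n^Kf|=\infty$ almost everywhere.

\end{document}
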